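\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\Fb{\overline{\mathbb F}_q}
\def\cP{\mathcal P}
\def\eps{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\li}{li}

\begin{document}

\title{Drinfeld modules, elementary divisors, and Kowalski's splitting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kowalski conjectured that the first elementary divisor of the reductions of an elliptic curve without complex multiplication has a finite mean value. We prove the analogue of this conjecture, with a power-saving error term, for all Drinfeld modules over $\F_q(T)$ of rank $2$ without complex multiplication and for all those of higher rank. In rank $2$ we also determine the mean value of the index of the Frobenius order in the endomorphism ring of the reduction.
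\end{abstract}

\maketitle

\section{Introduction}

Let $(L_m)_m$ be an infinite family of Galois extensions of a global field. The Chebotarev Density Theorem counts the primes which split completely in a single $L_m$. Many arithmetic averages, however, are weighted sums of these counts over the whole family. Such sums involve fields so large that the error term in Chebotarev's theorem exceeds the main term, even under the Riemann Hypothesis.

The oldest example comes from the cyclotomic fields. The number of $m$ with $p\equiv 1\pmod m$ is the number of divisors of $p-1$, and finding its average is the Titchmarsh divisor problem, solved by Linnik. The division fields of an elliptic curve $E/\Q$ give a non-abelian version. For a prime $p$ of good reduction, write $E(\F_p)\simeq \Z/d_{1,p}\Z\times\Z/d_{2,p}\Z$ with $d_{1,p}\mid d_{2,p}$. An integer $m$ prime to $p$ divides $d_{1,p}$ exactly when $p$ splits completely in $\Q(E[m])$. For $E$ without complex multiplication, Kowalski \cite[\S 3.2]{Ko} conjectured that
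\begin{equation}\label{kowalski}
\sum_{p\le X} d_{1,p}\sim \Bigg(\sum_{m\geq 1}\frac{\varphi(m)}{[\Q(E[m]):\Q]}\Bigg)\li X .
\end{equation}
This is the first of the three elliptic Titchmarsh problems surveyed in \cite{Be}. The other two concern the number of divisors of $d_{1,p}$ and the size of $d_{2,p}$. They were solved under GRH by Akbary and Ghioca \cite{AkGh} and by Freiberg and Kurlberg \cite{FrKu}, respectively. Conjecture (\ref{kowalski}) remains open even under GRH. For curves with complex multiplication the sum is larger, and Freiberg and Pollack \cite{FrPo} showed that it has order of magnitude $X$.

The literature on Drinfeld modules has the same gap, although the Riemann Hypothesis is a theorem there. Cojocaru and Shulman \cite{CoSh} proved the analogues of the results of \cite{AkGh} and \cite{FrKu}, and the related cyclicity problem is treated in \cite{KuLi}, \cite{CoSh} and \cite{JSV}. In rank $2$, the estimates in these works do not suffice for the weight $\varphi(m)$ in (\ref{kowalski}). Our purpose is \textit{to prove Kowalski's conjecture for Drinfeld modules over $\F_q(T)$}, together with a companion statement about their endomorphism rings.

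Let $q$ be any prime power, $A=\F_q[T]$ and $F=\F_q(T)$. We write $A^{(1)}$ for the set of monic polynomials, $|m|:=q^{\deg m}$, and $\varphi(m):=\#(A/mA)^\times$. The letters $p$ and $\ell$ are reserved for \textbf{primes}, that is, monic irreducible polynomials. Let $\psi:A\to F\{\tau\}$ be a \textbf{Drinfeld module of rank $r$}, given by
$$
\psi_T=T+g_1\tau+\cdots+g_r\tau^r,\qquad g_r\neq 0,
$$
where $\tau$ is the $q$-th power map. For $m\in A^{(1)}$, let $F_m:=F(\psi[m])$ be the \textbf{$m$-th division field}. Let $J_m\subseteq F_m$ be the fixed field of the scalar matrices in $\Gal(F_m/F)\subseteq\GL_r(A/mA)$. For a finite extension $L/F$, put $c_L:=[L\cap\Fb:\F_q]$, and let $c_L(x)$ be $c_L$ if $c_L\mid x$ and $0$ otherwise.

Let $\cP_\psi$ be the set of primes of good reduction. For $p\in\cP_\psi$, the reduction $\psi\otimes\F_p$ makes $\F_p:=A/pA$ into an $A$-module isomorphic to
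$$
A/d_{1,p}A\times\cdots\times A/d_{r,p}A,\qquad d_{i,p}\in A^{(1)},\quad d_{1,p}\mid\cdots\mid d_{r,p}.
$$
We call $d_{1,p}$ the \textbf{first elementary divisor}. The ring $E_p:=\End_{\F_p}(\psi\otimes\F_p)$ contains the Frobenius endomorphism $\pi_p:=\tau^{\deg p}$. If $r=2$, then $E_p$ is an $A$-order in the quadratic field $F(\pi_p)$; see \cite[\S 2.1]{CoPa1}. In that case $E_p/A[\pi_p]\simeq A/b_pA$ for a unique $b_p\in A^{(1)}$, the \textbf{Frobenius index}.

Our main results are the following.

\begin{theorem}\label{thm-d}
Let $\psi$ be a Drinfeld module over $F$ of rank $r\geq 2$. If $r=2$, assume that $\End_{\overline F}(\psi)=A$. Then, for every $\eps>0$ and all integers $x\geq 1$,
$$
\sum_{\substack{p\in\cP_\psi\\ \deg p=x}}|d_{1,p}|
=\Bigg(\sum_{m\in A^{(1)}}\frac{\varphi(m)\,c_{F_m}(x)}{[F_m:F]}\Bigg)\frac{q^x}{x}
+O_{\psi,\eps}\big(q^{(\eta_r+\eps)x}\big),
$$
where $\eta_2=\frac{11}{12}$ and $\eta_r=\frac12+\frac1r$ for $r\geq 3$.
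\end{theorem}

\begin{theorem}\label{thm-b}
Let $\psi$ be a Drinfeld module over $F$ of rank $2$ with $\End_{\overline F}(\psi)=A$. Then, for every $\eps>0$ and all integers $x\geq 1$,
$$
\sum_{\substack{p\in\cP_\psi\\ \deg p=x}}\big[E_p:A[\pi_p]\big]
=\Bigg(\sum_{m\in A^{(1)}}\frac{\varphi(m)\,c_{J_m}(x)}{[J_m:F]}\Bigg)\frac{q^x}{x}
+O_{\psi,\eps}\big(q^{(\frac{17}{18}+\eps)x}\big).
$$
\end{theorem}

Both series converge. Their sums are periodic in $x$ and at least $1$. The hypothesis in rank $2$ is necessary, since the mean values are unbounded for modules with complex multiplication; see \S\ref{remarks}.

Since $|d_{1,p}|\le q^{x/r}$, the asymptotic in Theorem \ref{thm-d} follows directly from the effective Chebotarev Density Theorem when $r\geq5$. In lower rank one has to show that few primes split in large division fields. At such a prime the reduction has an endomorphism of small degree, and this gives our first pair of estimates.

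\begin{theorem}\label{thm-end}
Let $\psi$ be a Drinfeld module over $F$ of rank $r\geq2$.
\begin{enumerate}
\item[(a)] Uniformly in $m\in A^{(1)}$,
$$
\#\{p\in\cP_\psi:\deg p=x,\ m\mid d_{1,p}\}\ll_\psi q^x|m|^{-r}.
$$
\item[(b)] If $r=2$ and $\End_{\overline F}(\psi)=A$, then, uniformly in $M\geq1$,
$$
\#\{p\in\cP_\psi:\deg p=x,\ |b_p|\geq M\}\ll_\psi q^{3x/2}M^{-3}.
$$
\end{enumerate}
\end{theorem}

Part (a) is enough for $r\geq3$, but rank $2$ needs more. In our two sums, the levels $m$ with $|m|\asymp M$ contribute an error of about $q^{x/2}M^2$ by the Riemann Hypothesis, and at most about $q^{3x/2}M^{-2}$ by part (b). At $M=q^{x/4}$ both bounds exceed the main term. The next result gains a power of $q^x$ in this critical range.

\begin{theorem}\label{thm-tail}
In the setting of Theorem \ref{thm-b},
\begin{align*}
\#\{p\in\cP_\psi:\deg p=x,\ |d_{1,p}|>q^{x/8}\}&\ll_{\psi,\eps}q^{(\frac58+\eps)x},\\
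\#\{p\in\cP_\psi:\deg p=x,\ |b_p|>q^{x/6}\}&\ll_{\psi,\eps}q^{(\frac23+\eps)x}.
\end{align*}
\end{theorem}

The translation between splitting in division fields and divisibility in $E_p$ is due to Cojocaru and Papikian \cite[Theorem 4]{CoPa1}, following Duke and T\'oth \cite{DuTo} for elliptic curves. Controlling a prime through an endomorphism of small degree is an idea of Schoof \cite{Sc} and Elkies \cite{El}; see \cite{CoPa2} for Drinfeld modules. Theorem \ref{thm-end}(b) is modelled on Elkies' count of supersingular primes, with a resultant in place of class polynomials.

Theorem \ref{thm-tail} is proved by the method of auxiliary polynomials of Stepanov \cite{St} and Bombieri \cite{Bo}, applied in two variables: a root of $p$ and a root of the level. The Frobenius at $p$ is a product of $x$ explicit matrices in these two variables. If the product is scalar, its first half is determined up to a scalar by its second half. We construct a polynomial which vanishes identically on the inverse of the second half, but not on the first half. It treats all large levels at once.

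\section{Endomorphisms of small degree: Proof of Theorem \ref{thm-end}}

\subsection{Preliminaries}

The following conventions hold for the rest of the paper.
\begin{itemize}
\item After replacing $\psi$ by an isomorphic module, $g_1,\dots,g_r\in A$. We put $\gamma:=\max\{1,\deg g_1,\dots,\deg g_r\}$.
\item Implied constants may depend on $q$, $\psi$ and $\eps$ only.
\item The integer $x$ is large in terms of these data, $Q:=q^x$, and $p$ is a prime of degree $x$. In particular $p\nmid g_r$, so $p\in\cP_\psi$.
\item We also write $\psi_a$ for the reduction of $\psi_a$ modulo $p$, and we regard $A$ as a subring of $E_p$ through $a\mapsto\psi_a$.
\end{itemize}

We begin with the known splitting criterion (cf.\ \cite[Theorem 4]{CoPa1}), in the form that we need.

\begin{lemma}\label{criterion}
Let $m\in A^{(1)}$ be non-constant.
\begin{enumerate}
\item[(i)] Let $a\in A$ with $\deg a<\deg m$. Then $\pi_p=\psi_a+\psi_m\beta$ for some $\beta\in E_p$ if and only if $p\nmid m$ and $\pi_p$ acts as $\psi_a$ on the $m$-torsion of $\psi\otimes\F_p$. In this case $\beta\notin A$ and $\deg_\tau\beta=x-r\deg m$.
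\item[(ii)] We have $m\mid d_{1,p}$ if and only if the conditions in (i) hold with $a=1$. Equivalently, $p\nmid m$ and $p$ splits completely in $F_m$.
\item[(iii)] Let $r=2$. We have $m\mid b_p$ if and only if the conditions in (i) hold for some $a$. Equivalently, $p\nmid m$ and $p$ splits completely in $J_m$. In particular, $d_{1,p}\mid b_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, $\pi_p\notin A$. Indeed, a non-zero $\psi_a$ with vanishing constant term has $p\mid a$, and hence degree at least $rx>x$. So if $\pi_p=\psi_a+\psi_m\beta$, then $\beta\notin A$, and comparing degrees gives $x=r\deg m+\deg_\tau\beta$. Thus $p\nmid m$, and $\pi_p$ acts as $\psi_a$ on the $m$-torsion.

Conversely, if $p\nmid m$, then $\psi_m$ is separable modulo $p$. If $\pi_p-\psi_a$ vanishes on its kernel, right division in $\F_p\{\tau\}$ gives $\pi_p-\psi_a=\beta\psi_m$. Cancelling $\psi_m$ in $\beta\psi_T\psi_m=\psi_T\beta\psi_m$ shows that $\beta\in E_p$. This proves (i).

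We have $m\mid d_{1,p}$ if and only if $\psi_m$ has $|m|^r$ distinct roots in $\F_p$. This says that $p\nmid m$ and that $\pi_p$ fixes the $m$-torsion. If $r=2$, then $E_p/A$ is free of rank $1$, so $m\mid b_p$ if and only if $\pi_p\in A+mE_p$. Finally, a prime $p\nmid m$ is unramified in $F_m$, and reduction identifies the action of a Frobenius element on $\psi[m]$ with that of $\pi_p$; see \cite{Ta}. This gives (ii) and (iii).
\end{proof}

Put $[i]:=T^{q^i}-T$. Over $\overline F$ or over $\F_p$, an element $\beta=\sum_i\beta_i\tau^i$ commutes with $\psi_T$ if and only if
\begin{equation}\label{recursion}
[i]\,\beta_i=\sum_{j=1}^{\min(r,i)}\Big(g_j\beta_{i-j}^{q^j}-g_j^{q^{i-j}}\beta_{i-j}\Big)\qquad(i\geq1).
\end{equation}
Accordingly, we define $B_i\in F\{\tau\}$ by
$$
B_0:=1,\qquad [i]\,B_i:=\sum_{j=1}^{\min(r,i)}\big(g_j\tau^j-g_j^{q^{i-j}}\big)B_{i-j}.
$$
Let $D_0:=1$ and $D_i:=[i]D_{i-1}^q$, and set $S_i:=D_iB_i$. We view elements of $F\{\tau\}$ as additive polynomials in a variable $z$.

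\begin{lemma}\label{Si}
Let $i,n\geq0$.
\begin{enumerate}
\item[(i)] We have $S_i\in A\{\tau\}$ and $\deg_\tau S_i\le i$. The coefficients of $S_i$ have degree at most $(\gamma+1)iq^i$.
\item[(ii)] The common roots of $S_{n+1},\dots,S_{n+r}$ in $\overline F$ are the constant terms of the elements of $\End_{\overline F}(\psi)$ of degree at most $n$. They are integral over $A$.
\item[(iii)] If $\beta=\sum_j\beta_j\tau^j\in E_p$ and $i<x$, then $D_i\beta_i=S_i(\beta_0)$ and $D_i\neq0$ in $\F_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $D_{i-j}^{q^j}$ divides $D_{i-1}^q$ for $1\le j\le i$, induction shows that $S_i\in A\{\tau\}$ and $\deg_\tau S_i\le i$. The same induction shows that the coefficients of $B_i$, as rational functions, have degree at most $\gamma iq^i$. As $\deg D_i=iq^i$, we obtain (i).

The solution of (\ref{recursion}) over $\overline F$ with $\beta_0=\lambda$ is $\beta_i=B_i(\lambda)$. It vanishes for all $i>n$ if and only if it vanishes for $n<i\le n+r$. Moreover, $\beta\mapsto\beta_0$ is a homomorphism of $A$-algebras, and $\End_{\overline F}(\psi)$ is a finitely generated $A$-module. This gives (ii). Part (iii) follows from (\ref{recursion}), because $p\nmid[j]$ for $0<j<x$.
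\end{proof}

\subsection{Proof of Part (a) of Theorem \ref{thm-end}}

The bound is trivial if $\deg m\le1$, and by Lemma \ref{criterion} the set is empty if $r\deg m>x$. So let $\deg m\geq2$ and $n:=x-r\deg m\geq0$. Then $n+r<x$.

The element $-1/m$ is not integral over $A$. By Lemma \ref{Si}(ii), there is an $i$ with $n<i\le n+r$ and $S_i(-1/m)\neq0$. By Lemma \ref{Si}(i), $m^{q^i}S_i(-1/m)$ is then a non-zero element of $A$ of degree $O(xq^n)$.

If $m\mid d_{1,p}$, then $\pi_p=1+\psi_m\beta$ with $\deg_\tau\beta=n$. Comparing constant terms gives $\beta_0=-1/m$ in $\F_p$. Since $\beta_i=0$, Lemma \ref{Si}(iii) shows that $p$ divides $m^{q^i}S_i(-1/m)$. Hence there are $O(q^n)$ such primes of degree $x$. \qed

\subsection{Proof of Part (b) of Theorem \ref{thm-end}}

We may assume that $M=q^e$ for an integer $e$ with $2\le e\le x/2$. Put $n:=x-2e$, so that $n+2<x$. By Lemma \ref{criterion}, it suffices to show that $E_p$ contains an element $\beta\notin A$ with $\deg_\tau\beta\le n$ for only $O(q^{3n/2})$ primes $p$.

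By Lemma \ref{Si}(ii), the common roots of $S_{n+1}$ and $S_{n+2}$ are the $a\in A$ with $\deg a\le n/2$. Let $H$ be the monic generator of the left ideal of $F\{\tau\}$ generated by $S_{n+1}$ and $S_{n+2}$. It has the same roots. Hence $H(z)$ is a product of factors $z-a$ with such $a$, and $\deg_\tau H>n/2$. The Euclidean algorithm in $F\{\tau\}$ gives
$$
H=U_1S_{n+1}+U_2S_{n+2},\qquad \deg_\tau U_1,\ \deg_\tau U_2\le n+2-\deg_\tau H\le \frac n2+2 .
$$

Regard this identity as a system of linear equations over $F$ for the coefficients of $U_1$ and $U_2$. The columns of its matrix are the coefficient vectors of $\tau^jS_{n+1}$ and $\tau^jS_{n+2}$ for $0\le j\le n/2+2$. The entries of such a column lie in $A$ and have degree $O(xq^{n+j})$. Let $\Delta\in A$ be a non-zero minor of the largest possible order. Summing over $j$, we find that $\deg\Delta\ll xq^{3n/2}$. The system is solvable and $H\in A\{\tau\}$, so Cramer's rule gives
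\begin{equation}\label{cramer}
\Delta H\in A\{\tau\}S_{n+1}+A\{\tau\}S_{n+2}.
\end{equation}

Now let $p\nmid\Delta$, and let $\beta\in E_p$ have degree at most $n$. By Lemma \ref{Si}(iii) and (\ref{cramer}), $H(\beta_0)=0$ in $\F_p$. So $\beta_0$ is the class of some $a\in A$ with $\deg a\le n/2$. The endomorphism $\beta-\psi_a$ has degree less than $x$ and constant term $0$. It therefore vanishes, again by Lemma \ref{Si}(iii), and $\beta\in A$. Thus all the primes to be counted divide $\Delta$, and there are $O(q^{3n/2})$ of them. \qed

\section{An auxiliary polynomial in two variables: Proof of Theorem \ref{thm-tail}}

\subsection{Preliminaries}\label{prelim}

To treat all our sums together, we let $(\nu_p,L_m,\kappa)$ stand for one of the following triples:
\begin{itemize}
\item $(d_{1,p},F_m,4)$ or $(b_p,J_m,3)$, if $r=2$ and $\End_{\overline F}(\psi)=A$;
\item $(d_{1,p},F_m,r)$, if $r\geq3$.
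\end{itemize}
Put
$$
\Pi(x,m):=\#\{p:\deg p=x,\ m\mid\nu_p\}.
$$
By Lemma \ref{criterion}, this counts the primes $p\nmid m$ of degree $x$ which split completely in $L_m$, and it vanishes if $r\deg m>x$. We shall use the following known results.

\begin{theorem}\label{known}\hfill
\begin{enumerate}
\item[(i)] The field of constants of $\bigcup_mF_m$ is finite.
\item[(ii)] If $\End_{\overline F}(\psi)=A$, then the image of $\Gal(F^{\mathrm{sep}}/F)$ in $\varprojlim_m\GL_r(A/mA)$ is open.
\item[(iii)] We have $[L_m:F]\gg|m|^{\kappa-\eps}$.
\item[(iv)] We have
$\displaystyle \Pi(x,m)=\frac{c_{L_m}(x)}{[L_m:F]}\cdot\frac Qx+O\big(Q^{1/2}(1+\deg m)\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is \cite[Remark 7.1.9]{Go}, and part (ii) is the theorem of Pink and R\"utsche \cite{PiRu}. If $\End_{\overline F}(\psi)$ has rank $r'\le r$, their results give $[F_m:F]\gg|m|^{r^2/r'-\eps}$; see \cite[\S 3.6]{CoSh}. Together with $[F_m:J_m]\le|m|$, this gives (iii).

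By \cite[Corollary 7]{Ga}, the genus of $F_m$ is $O([F_m:F]\deg m)$. By the Riemann--Hurwitz formula and (i), the same holds with $J_m$ in place of $F_m$. Part (iv) is then the effective Chebotarev Density Theorem; see \cite[\S4]{CoSh} and \cite[\S4.1]{CoPa1}.
\end{proof}

We also need two elementary lemmas. Let $\omega(m)$ be the number of primes dividing $m$, and let $\rad m$ be their product.

\begin{lemma}\label{elementary}\hfill
\begin{enumerate}
\item[(i)] For fixed $C\geq 1$, we have $C^{\omega(m)}\ll_C|m|^\eps$.
\item[(ii)] For $R\geq1$, we have $\#\{m\in A^{(1)}:|m|\le Q,\ |\rad m|\le R\}\ll Q^\eps R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $C\le|\ell|^\eps$ for all but finitely many $\ell$. The number in (ii) is at most
$$
Q^\eps R\sum_{m\in A^{(1)}}\frac1{|m|^\eps|\rad m|}=Q^\eps R\prod_\ell\Big(1+\frac1{|\ell|(|\ell|^\eps-1)}\Big),
$$
and the product converges.
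\end{proof}

\begin{lemma}\label{bezout}
Let $\Lambda\in\Fb[X,t]$ be non-zero, of degree at most $\alpha$ in $X$ and at most $\delta$ in $t$. Consider the primes $p$ for which there is a $\xi\in\Fb$ such that $\Lambda(X,\xi)$ is not the zero polynomial, but vanishes at every root of $p$. There are at most $\alpha+(q+1)\alpha\delta$ such primes.
\end{lemma}

\begin{proof}
We discard the primes having a root $\theta$ for which $\Lambda(\theta,t)$ is the zero polynomial. There are at most $\alpha$ of these. Let $\mathcal C$ be the set of irreducible components of the curve $\Lambda=0$ on which both $X$ and $t$ are non-constant. If $p$ is a remaining prime and $\theta$ is one of its roots, then $(\theta,\xi)$ lies on some $C\in\mathcal C$.

Let $\rho(X,t):=(X^q,t)$. The ratio of the degrees of the functions $X$ and $t$ on the irreducible curve $\rho(C)$ is $q$ times their ratio on $C$. Hence the curves $\rho^i(C)$ are distinct, and there is an $i\geq0$ with $C':=\rho^i(C)\in\mathcal C$ and $\rho(C')\notin\mathcal C$. The polynomial $\Lambda(X^q,t)$ does not vanish identically on $C'$. It does vanish at the point $(\theta^{q^i},\xi)\in C'$, and this point determines $p$.

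The bidegrees of the curves in $\mathcal C$ add up to at most $(\alpha,\delta)$, and $\Lambda(X^q,t)$ has bidegree at most $(q\alpha,\delta)$. By B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$, there are at most $(q+1)\alpha\delta$ such points in all.
\end{proof}

For the rest of this section, $r=2$ and $\End_{\overline F}(\psi)=A$, so that $\kappa\in\{3,4\}$. Choose $m_0\in A^{(1)}$ such that the image in Theorem \ref{known}(ii) contains the kernel of reduction modulo $m_0$, and such that $F_{m_0}$ contains the field of constants of $\bigcup_mF_m$. If $N$ is coprime to $m_0$, then $\Gal(F_{Nm_0}/F)$ contains $\GL_2(A/NA)\times\{1\}$. In particular $F_N\cap F_{m_0}=F$, and so
\begin{equation}\label{full}
\Gal(F_N/F)=\GL_2(A/NA),\qquad c_{F_N}=1 .
\end{equation}

\subsection{The Frobenius as a product of matrices}

Define
$$
W_1(X,t):=\begin{pmatrix}0&g_2(X)\\ t-X&-g_1(X)\end{pmatrix},\qquad
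W_n(X,t):=W_1(X^{q^{n-1}},t)\cdots W_1(X^q,t)\,W_1(X,t),
$$
$$
G_n(X):=\prod_{i=0}^{n-1}g_2(X^{q^i}),\qquad P_n(X,t):=\prod_{i=0}^{n-1}(X^{q^i}-t).
$$
Then $\det W_n=G_nP_n$. The polynomials $G_n$ and $P_n$, and the entries of $W_n$ and of its adjugate $\adj W_n$, all satisfy
\begin{equation}\label{degrees}
\deg_X\le\gamma q^n,\qquad \deg_t\le n .
\end{equation}
The matrix $W_n/G_n$ describes $\tau^n$ on Anderson's motive of $\psi$ \cite{An}. Its relation to torsion points is well known (see, for example, \cite[\S5]{LeSc}), and we derive what we need of it.

Let $\ell$ be a prime with root $\xi\in\Fb$. Let $K\supseteq\F_q$ be a field, and let $\theta\in K$ satisfy $g_2(\theta)\ell(\theta)\neq0$. Assume that $K$ contains the $\ell$-torsion $V$ of the Drinfeld module obtained from $\psi$ by evaluating its coefficients at $\theta$. On $K\otimes_{\F_q}\Fb$, let $v\mapsto v^{(n)}$ be the $\Fb$-linear extension of the $q^n$-th power map of $K$.

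The module $V\otimes\Fb$ is free of rank $2$ over $(A/\ell A)\otimes\Fb$, which is a product of copies of $\Fb$ indexed by the roots of $\ell$. Fix an $A/\ell A$-basis of $V$, and let $v_1,v_2$ be the components at $\xi$ of its two vectors. They are linearly independent over $\Fb$, and they satisfy
$$
\theta v+g_1(\theta)v^{(1)}+g_2(\theta)v^{(2)}=\xi v .
$$
(In rank $1$ this construction gives Thakur's Gauss sums \cite{Th}.) By induction on $n$,
\begin{equation}\label{transfer}
G_n(\theta)\,\Psi_\xi^{(n)}=W_n(\theta,\xi)\,\Psi_\xi,\qquad\text{where}\quad
\Psi_\xi:=\begin{pmatrix}v_1&v_2\\ v_1^{(1)}&v_2^{(1)}\end{pmatrix}.
\end{equation}

For a $2\times2$ matrix $W$ and a scalar $G$, we define a vector $[W,G]$ with $\kappa+1$ coordinates. It consists of the four entries of $W$ followed by $G$ if $\kappa=4$, and of the four entries of $W$ alone if $\kappa=3$.

\begin{proposition}\label{halves}
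Suppose that $\ell\mid\nu_p$. Let $\theta,\xi\in\Fb$ be roots of $p$ and $\ell$, respectively, and let $x=n+k$ with $n,k\geq1$. Then $[W_n(\theta,\xi),G_n(\theta)]$ is a scalar multiple of
$$
\big[\adj W_k(\theta^{q^n},\xi),\,P_k(\theta^{q^n},\xi)\big].
$$
\end{proposition}

\begin{proof}
By Lemma \ref{criterion}, $\ell\neq p$ and $\pi_p$ acts on the $\ell$-torsion as some $a\in A$, with $a=1$ if $\kappa=4$. Take $K=\Fb$ in the construction above. Then $\Psi_\xi^{(x)}=a(\xi)\Psi_\xi$.

Let $\mu:\Fb\otimes\Fb\to\Fb$ be the multiplication map. We claim that $\mu(\Psi_\xi)$ is invertible. Otherwise some non-zero $\Fb$-linear combination $v$ of $v_1,v_2$ satisfies $\mu(v)=\mu(v^{(1)})=0$. By (\ref{transfer}), $\mu(v^{(i)})=0$ for all $i\geq0$. Write $v=\sum_je_j\otimes\lambda_j$, where $(e_j)$ is an $\F_q$-basis of $V$. Then $\sum_je_j^{q^i}\lambda_j=0$ for all $i$. The Moore determinant of the $e_j$ is non-zero, so $v=0$. This contradiction proves the claim.

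Applying $\mu$ to (\ref{transfer}), we obtain $W_x(\theta,\xi)=a(\xi)G_x(\theta)I$. With $y:=\theta^{q^n}$, this reads
$$
W_k(y,\xi)\,W_n(\theta,\xi)=a(\xi)\,G_k(y)\,G_n(\theta)\,I .
$$
Multiplying by $\adj W_k(y,\xi)$ and cancelling $G_k(y)\neq0$ gives
$$
P_k(y,\xi)\,W_n(\theta,\xi)=a(\xi)\,G_n(\theta)\adj W_k(y,\xi).
$$
Since $\ell\neq p$, we have $P_k(y,\xi)\neq0$. The proposition follows, with the scalar $a(\xi)G_n(\theta)/P_k(y,\xi)$.
\end{proof}

\subsection{A zero estimate}

\begin{proposition}\label{zero}
Let $h\geq1$ and $w:=q^h-1$. Let $N\in A^{(1)}$ be squarefree and coprime to $m_0$. For each prime $\ell\mid N$, choose a root $\xi_\ell$ and an integer $s_\ell\geq0$ with $hs_\ell<\deg\ell$. Put
$$
\Xi:=\big\{\xi_\ell^{q^{hj}}:\ \ell\mid N,\ 0\le j<s_\ell\big\},\qquad s:=\#\Xi,
$$
and assume that $s\geq1$. Let $\Phi$ be a non-zero polynomial over $\Fb$ in $s$ blocks of $\kappa+1$ variables, indexed by $\Xi$, and suppose that $\Phi$ is homogeneous of degree $w$ in each block. If
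\begin{equation}\label{n-large}
q^n>4q\gamma sw|N|^\kappa,
\end{equation}
then $\Phi\big(([W_n(X,\xi),G_n(X)])_{\xi\in\Xi}\big)$ is a non-zero element of $\Fb[X]$.
\end{proposition}

\begin{proof}
We apply the construction above with $K=F_N$ and $\theta=T$, and we identify $X$ with $T$. By (\ref{full}), $L:=F_N\otimes\Fb$ is a field. It is Galois over $\Fb(T)$ with group $\Gamma:=\GL_2(A/NA)$. The map $v\mapsto v^{(n)}$ is an injective endomorphism of $L$ which commutes with $\Gamma$, and its values are $q^n$-th powers.

The fixed field of $v\mapsto v^{(1)}$ is $\Fb$. If $\det\Psi_\xi$ were zero, then $v_1/v_2$ would be fixed, contrary to the independence of $v_1$ and $v_2$. Hence $\Psi_\xi\in\GL_2(L)$. For $\sigma\in\Gamma$ we have
\begin{equation}\label{galois}
\sigma(\Psi_\xi)=\Psi_\xi\,\sigma_\xi,
\end{equation}
where $\sigma_\xi$ is obtained by evaluating the entries of the matrix $\sigma$ at $\xi$.

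\smallskip
\textit{Step 1: poles.} Let $v$ be a torsion point of $\psi$ in $L$, and let $\|\cdot\|$ be the absolute value at a place of $L$. Suppose that $\|v\|>\|g_2\|^{-1}$ at a finite place, or that $\|v\|>\|T\|^\gamma$ at an infinite place. Since $q^2\geq q+1$, we get
$$
\|g_2v^{q^2}\|>\max\{\|g_1v^q\|,\|Tv\|,\|v\|\}.
$$
So $\|\psi_T(v)\|>\|v\|$, and iterating this contradicts the fact that $v$ is torsion. The entries of $\Psi_\xi$ are $\Fb$-linear combinations of torsion points and their $q$-th powers. Their poles are therefore bounded by the pull-back $\mathfrak D$ to $L$ of the divisor $q\big((g_2)_0+\gamma\cdot\infty\big)$, where $(g_2)_0$ is the divisor of zeros of $g_2$. We have $\deg\mathfrak D\le2q\gamma\,\#\Gamma$.

\smallskip
\textit{Step 2: independence over $q^n$-th powers.} Let $\mathcal B\subseteq L$ be the $\Fb$-span of the products $\prod_{\xi\in\Xi}M_\xi$, where $M_\xi$ is a monomial of degree $w$ in the coordinates of $[\adj\Psi_\xi,\det\Psi_\xi]$. The poles of a non-zero $f\in\mathcal B$ are bounded by $2sw\mathfrak D$. Hence $f$ has at most $4q\gamma sw\,\#\Gamma$ zeros, counted with multiplicity. Choose a place $\mathfrak P$ of $L$ outside $\mathfrak D$ which is unramified over $\Fb(T)$. We claim that
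\begin{equation}\label{order}
0\le\ord_{\mathfrak P}f\le4q\gamma sw|N|^\kappa<q^n .
\end{equation}
For $\kappa=4$ this follows from $\#\Gamma\le|N|^4$. For $\kappa=3$, formula (\ref{galois}) shows that a scalar matrix $a\in(A/NA)^\times$ multiplies every element of $\mathcal B$ by the constant $\prod_\xi a(\xi)^w$. So $f$ has the same order at the $\varphi(N)$ distinct images of $\mathfrak P$ under the scalar matrices. The claim now follows from $\#\Gamma/\varphi(N)\le|N|^3$.

As in \cite{Bo}, choose a basis $(f_i)$ of $\mathcal B$ whose elements have distinct orders at $\mathfrak P$. By (\ref{order}), these orders are distinct modulo $q^n$. Hence the $f_i$ are linearly independent over the field of $q^n$-th powers in $L$.

\smallskip
\textit{Step 3: the Galois action.} Let $U=(U_\xi)_{\xi\in\Xi}$ be a tuple of $2\times2$ matrices of indeterminates. We can expand
\begin{equation}\label{expand}
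\Phi\big(([U_\xi\adj\Psi_\xi,\det\Psi_\xi])_{\xi}\big)=\sum_i\Theta_i(U)f_i,
\end{equation}
where each $\Theta_i$ has coefficients in $\Fb$ and degree at most $w$ in each $U_\xi$. The left-hand side is a non-zero polynomial in $U$, because each $\Psi_\xi$ is invertible and $\Phi\neq0$ is homogeneous in each block. So some $\Theta_i$ is non-zero.

Suppose that the proposition fails. By (\ref{transfer}), $[W_n(T,\xi),G_n(T)]$ is a non-zero multiple of $[\Psi_\xi^{(n)}\adj\Psi_\xi,\det\Psi_\xi]$. Thus (\ref{expand}) gives $\sum_i\Theta_i((\Psi_\xi)_\xi)^{(n)}f_i=0$. By Step 2, $\Theta_i((\Psi_\xi)_\xi)=0$ for every $i$. Fix $i$ with $\Theta_i\neq0$. By (\ref{galois}), the non-zero polynomial $\Theta(U):=\Theta_i((\Psi_\xi U_\xi)_\xi)$ over $L$ vanishes at $(\sigma_\xi)_\xi$ for every $\sigma\in\Gamma$.

For each $\ell\mid N$, let $V_\ell$ be a new matrix of indeterminates. For $\xi=\xi_\ell^{q^{hj}}$, replace $U_\xi$ by the entrywise $q^{hj}$-th power of $V_\ell$. All exponents in $\Theta$ are less than $q^h$, so distinct monomials remain distinct. After multiplying by $\prod_\ell\det V_\ell$, we obtain a non-zero polynomial of degree at most $q^{hs_\ell}<|\ell|$ in each entry of $V_\ell$. As $\sigma$ runs over $\Gamma$, the tuple $(\sigma_{\xi_\ell})_\ell$ runs over $\prod_\ell\GL_2(\F_q(\xi_\ell))$. So our polynomial vanishes whenever each $V_\ell$ has entries in $\F_q(\xi_\ell)$. This is impossible, since that field has $|\ell|$ elements.
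\end{proof}

\subsection{Proof of Theorem \ref{thm-tail}}

Put $R:=Q^{1/(2\kappa)}$. Both assertions of the theorem say that
\begin{equation}\label{tail}
\#\{p:|\nu_p|>R\}\ll Q^{1/2+\eps}R .
\end{equation}
We deduce this from the following estimate.

\begin{proposition}\label{relative}
Let $u\in A^{(1)}$ be squarefree with $|u|\le R$. Let $\mathcal N(u)$ be the number of $p$ for which $u\ell\mid\nu_p$ for some prime $\ell$ with $|u\ell|>R$. Then $\mathcal N(u)\ll Q^{1/2+\eps}R/|u|$, uniformly in $u$.
\end{proposition}

The proof occupies the next three subsections. We may assume that $\eps<1/4$.

\subsubsection{The parameters}

Fix an integer $h\geq1$ with $q^{\eps h}\geq24$, and put $w:=q^h-1$. Let $u'$ be the product of the primes which divide $u$ but not $m_0$. For each $\ell\mid u'$, choose a root $\xi_\ell$ and put $s_\ell:=\lfloor(\deg\ell-1)/h\rfloor$, so that $\deg\ell-h\le hs_\ell<\deg\ell$. Let
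$$
\Xi':=\big\{\xi_\ell^{q^{hj}}:\ \ell\mid u',\ 0\le j<s_\ell\big\}.
$$
Let $s_0$ be the least positive integer with $q^{hs_0}\geq R/|u|$, and put $s:=s_0+\#\Xi'$. Then
$$
q^{hs_0}\le\frac{q^hR}{|u|},\qquad \frac{R}{|m_0|\,q^{h\omega(u)}}\le q^{hs}\le q^hR .
$$
In particular, $s\ll x$ and $24^s\le q^{\eps hs}\ll Q^{\eps/6}$. Lemma \ref{elementary}(i) gives $q^{h\kappa\omega(u)}\ll Q^{\eps/6}$. Therefore the number of monomials in $s$ blocks of $\kappa+1$ variables, of degree $w$ in each block, is
\begin{equation}\label{monomials}
\binom{w+\kappa}{\kappa}^s\geq\frac{q^{hs\kappa}}{24^s}\gg Q^{1/2-\eps/3}.
\end{equation}
Finally, put
$$
n:=\lceil(\tfrac12+\eps)x\rceil,\qquad k:=x-n,\qquad e:=xq^{hs_0}.
$$

\subsubsection{The auxiliary polynomial}

We seek a polynomial $\Phi\big(t;(Z_j)_{0\le j<s_0},(Z_\xi)_{\xi\in\Xi'}\big)$ over $\Fb$, of degree less than $e$ in $t$ and homogeneous of degree $w$ in each of the $s$ blocks $Z_j$, $Z_\xi$, such that
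\begin{equation}\label{siegel}
\Phi\Big(t;\big([\adj W_k(Y,t^{q^{hj}}),P_k(Y,t^{q^{hj}})]\big)_j,\big([\adj W_k(Y,\xi),P_k(Y,\xi)]\big)_\xi\Big)=0
\end{equation}
in $\Fb[Y,t]$. By (\ref{degrees}), the left-hand side has degree at most $\gamma swq^k$ in $Y$, and degree less than $e+k(q^{hs_0}-1)<2e$ in $t$. So (\ref{siegel}) amounts to $O(exQ^{1/2-\eps})$ homogeneous linear equations. By (\ref{monomials}), there are $\gg eQ^{1/2-\eps/3}$ unknowns. As $x$ is large, there is a solution $\Phi\neq0$.

Choose a non-zero solution of least degree in $t$. Then $\Phi$ is not divisible by $t-\xi_0$ for any $\xi_0\in\Fb$, since the quotient would be another solution. Define
$$
\Lambda(X,t):=\Phi\Big(t;\big([W_n(X,t^{q^{hj}}),G_n(X)]\big)_j,\big([W_n(X,\xi),G_n(X)]\big)_\xi\Big).
$$
By (\ref{degrees}), its degrees in $X$ and $t$ are at most
\begin{equation}\label{bidegree}
\alpha:=\gamma swq^n\ll xQ^{1/2+\eps}\qquad\text{and}\qquad\delta:=2e\ll xR/|u| .
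\end{equation}

We show that $\Lambda\neq0$. Let $d$ be the least integer with $d>hs_0$ and $q^d>2x$. The degrees of the primes of degree $d$ add up to at least $q^d/2>x\geq\deg(um_0)$. So there is a prime $\ell_0\nmid um_0$ of degree $d$. Let $\xi_0$ be one of its roots, and put $N:=u'\ell_0$ and $s_{\ell_0}:=s_0$. Then $|N|\ll xR$. Hence the right-hand side of (\ref{n-large}) is $O(x^5Q^{1/2})$, which is less than $q^n$. The specialization of $\Phi$ at $t=\xi_0$ is non-zero, and Proposition \ref{zero} gives $\Lambda(X,\xi_0)\neq0$.

\subsubsection{Counting the zeros}

Suppose that $u\ell\mid\nu_p$ and $|u\ell|>R$. Let $\theta$ be any root of $p$, and let $\zeta$ be any root of $\ell$. Each $\zeta^{q^{hj}}$ and each element of $\Xi'$ is a root of a prime dividing $\nu_p$. By Proposition \ref{halves}, every block in the definition of $\Lambda(\theta,\zeta)$ is a scalar multiple of the corresponding block in (\ref{siegel}) at $(Y,t)=(\theta^{q^n},\zeta)$. By homogeneity,
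$$
\Lambda(\theta,\zeta)=0 .
$$

By Lemma \ref{bezout} and (\ref{bidegree}), the number of $p$ for which $\ell$ and $\zeta$ can be chosen with $\Lambda(X,\zeta)\neq0$ is
$$
\ll\alpha\delta\ll x^2Q^{1/2+\eps}R/|u| .
$$
For each remaining $p$, the prime $\ell$ has a root $\zeta$ with $\Lambda(X,\zeta)=0$. Since $\Lambda\neq0$, there are at most $\delta$ such primes $\ell$. For each of them we have $R<|u\ell|\le Q$, so Theorem \ref{known} gives
$$
\Pi(x,u\ell)\ll QR^{-\kappa+\eps}+xQ^{1/2}\ll Q^{1/2+\eps}.
$$
The remaining $p$ therefore number $O(xQ^{1/2+\eps}R/|u|)$. Since $\eps$ is arbitrary, Proposition \ref{relative} follows. \qed

\subsubsection{Conclusion}

Suppose first that $|\rad\nu_p|>R$. Multiplying the distinct prime factors of $\nu_p$ one at a time, we find a squarefree divisor $u\ell$ of $\nu_p$ with $|u|\le R<|u\ell|$. By Proposition \ref{relative}, the number of such $p$ is
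$$
\ll Q^{1/2+\eps}R\sum_{\substack{u\in A^{(1)}\\ |u|\le R}}\frac1{|u|}\ll xQ^{1/2+\eps}R .
$$
Suppose next that $|\rad\nu_p|\le R<|\nu_p|$. By Lemma \ref{elementary}(ii), there are $O(Q^\eps R)$ possible values $m$ of $\nu_p$. For each of them, $\Pi(x,m)\ll Q^{1/2+\eps}$ by Theorem \ref{known}. After renaming $\eps$, we obtain (\ref{tail}) and Theorem \ref{thm-tail}. \qed

\section{Mean values: Proof of Theorem \ref{thm-d} and Theorem \ref{thm-b}}

Let $(\nu_p,L_m,\kappa)$ be any of the triples of \S\ref{prelim}. Note that $\kappa\geq3$, and that $[E_p:A[\pi_p]]=|b_p|$ in rank $2$. The identity $|\nu_p|=\sum_{m\mid\nu_p}\varphi(m)$, where $m$ is monic, gives
$$
\sum_{\deg p=x}|\nu_p|=\sum_{|m|\le M_0}\varphi(m)\Pi(x,m)+\sum_{|m|>M_0}\varphi(m)\Pi(x,m)=:\mathcal S_1+\mathcal S_2 .
$$
We take $M_0:=Q^{1/6}$ if $r=2$, and $M_0:=Q^{1/(2r)}$ if $r\geq3$.

\subsection{The main term}

By parts (i) and (iii) of Theorem \ref{known}, for $\eps<1$,
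$$
\sum_{|m|>M_0}\frac{\varphi(m)c_{L_m}(x)}{[L_m:F]}\ll\sum_{|m|>M_0}|m|^{1-\kappa+\eps}\ll M_0^{2-\kappa+\eps}.
$$
In particular, the series in the two theorems converge. Part (iv) then gives
\begin{equation}\label{S1}
\mathcal S_1=\Bigg(\sum_{m\in A^{(1)}}\frac{\varphi(m)c_{L_m}(x)}{[L_m:F]}\Bigg)\frac Qx
+O\big(xQ^{1/2}M_0^2+QM_0^{2-\kappa+\eps}\big).
\end{equation}
The error is $O(Q^{5/6+\eps})$ if $r=2$, and $O(Q^{1/2+1/r+\eps})$ if $r\geq3$.

\subsection{The error term}

If $r\geq3$, then Theorem \ref{thm-end}(a) gives
\begin{equation}\label{S2-high}
\mathcal S_2\ll Q\sum_{|m|>M_0}|m|^{1-r}\ll QM_0^{2-r}=Q^{1/2+1/r}.
\end{equation}

Now let $r=2$, and let $N_j$ be the number of $p$ with $\deg\nu_p=j$. Only primes with $|\nu_p|>M_0$ contribute to $\mathcal S_2$, and each contributes at most $|\nu_p|$. Hence
$$
\mathcal S_2\le\sum_{x/6<j\le x/2}q^jN_j .
$$
In this range Theorem \ref{thm-tail} gives $N_j\ll Q^{1/2+1/(2\kappa)+\eps}$. Since $\nu_p\mid b_p$, Theorem \ref{thm-end}(b) gives $N_j\ll Q^{3/2}q^{-3j}$. We apply the first bound to $N_j^{2/3}$ and the second to $N_j^{1/3}$. The powers of $q^j$ cancel, and we obtain
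\begin{equation}\label{S2-two}
\mathcal S_2\ll xQ^{\frac56+\frac1{3\kappa}+\eps}.
\end{equation}
The exponent $\frac56+\frac1{3\kappa}$ equals $\frac{11}{12}$ for $\kappa=4$ and $\frac{17}{18}$ for $\kappa=3$. Together, (\ref{S1}), (\ref{S2-high}) and (\ref{S2-two}) prove Theorems \ref{thm-d} and \ref{thm-b}. \qed

\subsection{Remarks}\label{remarks}

(i) Suppose that $r=2$ and that (\ref{full}) holds for every $N$, as in Zywina's example \cite{Zy}. The mean values of $|d_{1,p}|$ and $|b_p|$ over the primes of degree $x$ then tend to
$$
\prod_\ell\Big(1+\frac{|\ell|^2}{(|\ell|^2-1)(|\ell|^3-1)}\Big)
\qquad\text{and}\qquad
\prod_\ell\Big(1+\frac{|\ell|}{(|\ell|+1)(|\ell|^2-1)}\Big),
$$
respectively. The first product has the same Euler factors as the idealized constant for elliptic curves in \cite{Be}.

(ii) If $r=2$ and $\End_{\overline F}(\psi)\neq A$, then $[F_m:F]\ll|m|^2$; see \cite[\S3.6]{CoSh}. Let $x$ be divisible by every $c_{F_m}$. The Chebotarev estimate for the levels $|m|\le Q^{1/6}$ already gives $\sum_{\deg p=x}|d_{1,p}|\gg Q$. So the mean values of $|d_{1,p}|$ and $|b_p|$ are unbounded. We do not obtain an asymptotic formula in this case.

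(iii) The proof of Theorem \ref{thm-tail} treats a root of the prime and a root of the level as independent coordinates on a surface. We know of no substitute for this over $\Q$, and our argument does not apply to the original conjecture (\ref{kowalski}) for elliptic curves.

\end{document}
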